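\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\BX}{{\mathbf X}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Systems of semilinear parabolic variational inequalities with
measurable convex obstacles and measure data}
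\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study semilinear parabolic systems whose solutions are constrained to
closed convex sets $D(t,x)$. The sets may be unbounded and are only
measurable in $(t,x)$, and the data may be integrable functions or smooth
measures. Existence, uniqueness and stability are proved under the
Mokobodzki condition and a local condition on the interiors of the sets.
For obstacles with nonempty interiors that are continuous up to the
boundary, both conditions follow from compatibility with the boundary
values. In contrast with the scalar case, the Mokobodzki condition alone
is not sufficient, and the penalization method may diverge.
\end{abstract}

\section{Introduction}

Let $E\subset\R^d$ be a bounded domain, let $E_T=[0,T]\times E$, and
suppose that a nonempty closed convex set $D(t,x)\subset\R^m$ is attached
to each point of $E_T$. Given $\varphi:E\to\R^m$,
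$f:E_T\times\R^m\times\R^{m\times d}\to\R^m$ and a vector measure $\nu$,
we look for a function $u:E_T\to\R^m$ and a reaction measure $\mu$ such
that
\begin{gather}
\label{pde}
\frac{\partial u}{\partial t}+L_tu=-f_u-\nu-\mu,\qquad
u(T,\cdot)=\varphi,\qquad u(t,\cdot)_{|\partial E}=0,\\
\label{obs}
u\in D,\qquad \mu\ \text{is directed along inward normals to $D$ at $u$}.
\end{gather}
Here $L_t=\frac12\sum_{i,j}\partial_j(a_{ij}(t,x)\partial_i)$ acts on each
component, the matrix $a$ is measurable and symmetric with
$\Lambda^{-1}\mathrm{Id}\le a\le\Lambda\,\mathrm{Id}$, $\sigma=a^{1/2}$,
and $f_u=f(\cdot,\cdot,u,\sigma\nabla u)$.

For $m=1$ the theory is essentially complete. Irregular barriers and $L^2$
data were treated by Mignot and Puel \cite{MP}, Pierre \cite{P} and
Klimsiak \cite{K12}. Two measurable barriers and measure data, with $f$
independent of the gradient, were treated in \cite{KR,K18}. There it is
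enough to assume the Mokobodzki condition, which says that some difference
of potentials lies between the barriers, and the solution is the limit of
the penalization scheme.

For systems, the most general result known to us is due to Klimsiak,
Rozkosz and S\l omi\'nski \cite[Theorem 3.8]{KRS2}. They prove existence,
uniqueness and convergence of penalization when $\nu=0$, the data are
square integrable, the sets $D(t,x)$ are uniformly bounded and continuous
in the Hausdorff metric, and some solution of a linear problem with $L^2$
data stays inside $D$ at a distance $\varepsilon>0$ from $\partial D$.
They leave open the cases of unbounded obstacles, of operators with first
order terms, and of irregular obstacles or $L^1$ data.

Theorem \ref{main} below covers all these cases simultaneously. As in
\cite{KRS2}, $f$ is Lipschitz continuous in $u$ and $\nabla u$. The sets
$D(t,x)$ are measurable in $(t,x)$, and we assume that
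\begin{enumerate}[(a)]
\item some difference of potentials takes values in $D$, with no margin
required;
\item $D$ contains a ball whose center is quasi-c\`adl\`ag, for instance
continuous, and whose radius is locally bounded away from zero.
\end{enumerate}
The center in (b) need not be related to the equation, and the radius may
tend to zero at $\partial E$. The solution can jump, so the normality in
(\ref{obs}) is expressed through one-sided limits, following
\cite{P,PX,K12}. If $D$ is lower semicontinuous on $[0,T]\times\bar E$ and
has nonempty interiors, then (a) and (b) hold as soon as $0\in D(t,x)$ for
$x\in\partial E$. For continuous $D$ and Lipschitz $E$ this condition is
also necessary for solvability (Corollary \ref{cont}). For such obstacles,
therefore, no separation condition is needed.

One would like to assume (a) alone, as for $m=1$. Example \ref{ex1} shows
that this is impossible for $m=2$, even if $D$ is continuous, and even if
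all the sets are half-planes or the whole plane. The penalization scheme
converges whenever the reaction has no jumps, but it may diverge under (a)
and (b) (Example \ref{ex2}). A different construction is thus required.

Our method is probabilistic. Reflected backward stochastic differential
equations (BSDEs) in convex sets were introduced in \cite{GP}, and
time-dependent sets were studied in \cite{KRS1,NO,FOR}. These papers
require the sets to be at least c\`adl\`ag in time, so we first solve the
reflected BSDE for measurable sets. We use Moreau's catching-up algorithm
\cite{Mo}, indexed by all finite families of stopping times, and identify
its limit by a monotonicity argument of Minty type. Projections at stopping
times appear already in \cite{KRS1}. The deterministic model for our result
is the sweeping process by a lower semicontinuous convex set with nonempty
interior \cite{MM,CMR}. The main new step is the uniform estimate
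(\ref{key}). The gradient estimates for measure data adapt an idea of
Boccardo and Gallou\"et \cite{BoG}.

\section{Preliminaries}

Euclidean norms of vectors and matrices are denoted by $|\cdot|$, and
closed balls by $\bar B(y,\varepsilon)$. For a process $K$, $|K|_t$ is its
variation on $[0,t]$, and $[K]=\sum_i[K^i]$. Functions on $E_T$ are
identified with the measures of which they are densities. Throughout, we
fix $r\in(1,2]$ with $r<1+2/d$.

\subsection{Convex sets and functions}

The projection onto a closed convex set $C$ is denoted by $\Pi_C$. It is
$1$-Lipschitz, the map $y\mapsto y-\Pi_Cy$ is monotone, and
\begin{equation}
\label{proj}
\la\Pi_Cy-y',\Pi_Cy-y\ra\le0,\qquad y'\in C.
\end{equation}
If $\bar B(y_0,\varepsilon)\subset C$ and $0\le\theta\le1$, then by
convexity
\begin{equation}
\label{pull}
\dist(y,C)\le\theta\varepsilon\quad\Longrightarrow\quad
(1-\theta)y+\theta y_0\in C.
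\end{equation}
For $\kappa>0$ put
\[
\Phi_\kappa(y)=\int_0^{|y|}\big(1-(1+s/\kappa)^{1-r}\big)\,ds,\qquad
\Psi_\kappa(y)=\kappa^{1-r}(\kappa+|y|)^r .
\]
The function $\Phi_\kappa$ is $C^2$ and convex, and it increases to $|y|$
as $\kappa\downarrow0$. Since the integrand is concave in $s$ and vanishes
at $0$,
\begin{equation}
\label{phi}
\nabla\Phi_\kappa(y)=\theta(y)y\ \text{ with }\
0\le\theta(y)\le\min(\kappa^{-1},|y|^{-1}),\qquad
\nabla^2\Phi_\kappa\ge\frac{r-1}{\Psi_\kappa}\,\mathrm{Id}.
\end{equation}

\subsection{Green function and potentials}

Extend $a$ by the identity matrix outside $E_T$, and let $p_E(s,x,t,y)$ be
the Green function of $\partial_t+L_t$ in $E$. By Aronson's results
\cite{A}, $p_E$ is positive and continuous for $s<t$, and
$p_E\le C_0(t-s)^{-d/2}$. Its integrals in $x$ and in $y$ are at most $1$
and tend to $1$ as $t-s\downarrow0$. For a measure $\mu$ on
$(0,T]\times E$ set
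\[
G\mu(s,x)=\int_{(s,T]\times E}p_E(s,x,t,y)\,\mu(dt\,dy).
\]
For $\lambda\ge1$ let
$c_\lambda=\big(\int_0^\infty e^{-\lambda rs}(C_0s^{-d/2})^{r-1}ds\big)^{1/r}$.
This is finite and decreases to $0$ as $\lambda\to\infty$. By Minkowski's
inequality,
\begin{equation}
\label{norm}
\|\mu\|_{(\lambda)}:=\big\|e^{\lambda s}G|\mu|\big\|_{L^r(E_T)}
+c_\lambda\big\|G|\mu|(0,\cdot)\big\|_{L^1(E)}
\le2c_\lambda\int e^{\lambda t}\,d|\mu| .
\end{equation}
These norms are equivalent, and we write $\|\cdot\|_\RR$ for
$\|\cdot\|_{(1)}$. The functions with finite norm form a Banach space
$\LL$, and $L^1(E_T)\subset\LL\subset L^1_{loc}((0,T]\times E)$.

The next lemma is a weighted form of a lemma in \cite[Section 2]{KR}.

\begin{lemma}
\label{mass}
If $\mu_1,\mu_2\ge0$ and $G\mu_1\le G\mu_2$ a.e., then
$\int e^{\lambda t}d\mu_1\le\int e^{\lambda t}d\mu_2$ for all $\lambda\ge0$.
\end{lemma}
\begin{proof}
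Let $\pi_h(t,y)=\one_{\{t>h\}}e^{\lambda(t-h)}\int p_E(t-h,x,t,y)\,dx$ and
$\psi_n=n(e^{\lambda t}-\pi_{1/n})\ge0$. By the Chapman--Kolmogorov
equation, $\int_{E_T}\psi_nG\mu_i=\int(n\int_0^{1/n}\pi_h\,dh)\,d\mu_i$.
This increases to $\int e^{\lambda t}d\mu_i$.
\end{proof}

\subsection{Markov processes}

Let $(X,P_{s,x})$ be the diffusion in $\R^d$ generated by $L_t$, realized
on the canonical space. Let $\BX_t=(t,X_t)$ and let $\zeta$ be the first
exit time from $E$. The process killed at $\zeta$ has transition density
$p_E$. We work under the measure $P=|E|^{-1}\int_EP_{0,x}\,dx$, with
expectation $\EE$ and the usual augmentation $(\FF_t)$ of the natural
filtration, on the random interval
\[
I=[0,T]\cap[0,\zeta).
\]
The density $p(t,\cdot)$ of $X_t$ on $\{t<\zeta\}$ is positive on $E$.
Hence a Borel subset of $(0,T]\times E$ has zero parabolic capacity if and
only if $\BX$ a.s.\ does not visit it during $I$ (see
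\cite[Section 2]{KR}). A Borel function $h$ is \emph{quasi-c\`adl\`ag} if
$h(\BX)$ is a.s.\ c\`adl\`ag on $I$.

By the continuity and Gaussian bounds of the transition density, the
martingales $\EE[\prod_ig_i(X_{t_i})|\FF_t]$, $g_i\in C_b(\R^d)$, are
continuous. By density, all martingales are continuous. Consequently all
stopping times and all adapted c\`adl\`ag processes are predictable. We use
the general theory of processes as presented in \cite{DM}. We also use the
following fact \cite[Proposition 2.2, Remark 2.3]{KRS2}: there is a
Brownian motion $B$ such that for every $g\in L^2(E_T)$ we have
$Gg\in L^2(0,T;H^1_0(E))$ and
\begin{equation}
\label{ito}
d\,Gg(\BX_t)=-g(\BX_t)\,dt+\sigma\nabla Gg(\BX_t)\,dB_t\quad\text{on }I.
\end{equation}

Let $\GG_s$ be the completed $\sigma$-field generated by $\{s<\zeta\}$ and
$X_t$, $t\ge s$. By the Markov property,
\begin{equation}
\label{comm}
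\EE[\,\cdot\,|\GG_s]\ \text{ and }\ \EE[\,\cdot\,|\FF_t]\ \text{ commute
for }s\le t.
\end{equation}
An \emph{additive functional} (AF) is an adapted c\`adl\`ag process $A$ on
$I$, of finite variation on compact subintervals, such that $A_0=0$ and
$\one_{\{t\in I\}}(A_t-A_s)$ is $\GG_s$-measurable for $s\le t$. It is
\emph{integrable} if $\EE\int_Id|A|<\infty$, and then we extend it to a
process that is constant after $I$. A $\sigma$-finite vector measure $\mu$
on $(0,T]\times E$ is \emph{smooth} if there is an AF $A^\mu$ such that for
all Borel $g\ge0$,
\begin{equation}
\label{revuz}
\EE\int_Ig(\BX)\,d|A^\mu|=\int gp\,d|\mu|,\qquad
\EE\int_Ig(\BX)\,dA^\mu=\int gp\,d\mu ,
\end{equation}
the second equality being required when the first quantities are finite.
We denote by $\RR$ the space of smooth measures with $\|\mu\|_\RR<\infty$.
Their AFs are integrable. The space $\RR$ contains $\LL$ and the measures
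$\delta_T\otimes\varphi$ with $\varphi\in L^1(E)$. More generally, it
contains all bounded measures that charge no set of zero capacity, since
these are smooth \cite[Section 2]{KR}.

The next two lemmas are versions of classical facts. We prove them because
our AFs need be neither continuous nor integrable.

\begin{lemma}
\label{af}
\begin{enumerate}[\rm(i)]
\item The map $\mu\mapsto A^\mu$ is a bijection from smooth measures onto
AFs.
\item If $A^\mu$ is integrable, then $G\mu(\BX_t)$ is on $I$ the
c\`adl\`ag version of $\EE[A^\mu_T-A^\mu_t|\FF_t]$.
\item If $A,U$ are AFs and $dU\ll d|A|$, then $dU=g(\BX)\,d|A|$ for some
Borel $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
For integrable $A$ define $\mu$ by the second formula in (\ref{revuz}). To
prove (ii) we may assume that $A$ is increasing. Fix $s<T$, a bounded
$\psi$ and $g\in C_c((s,T]\times E)$. For $t>s$, on $\{t<\zeta\}$ we have
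$\EE[\psi(X_s)|\GG_t]=\chi(\BX_t)$, where
\[
\chi(t,y)=p(t,y)^{-1}\int\psi(x)p(s,x)p_E(s,x,t,y)\,dx
\]
is bounded and continuous. The terms of the Riemann sums
$\sum g(\BX_{t_i})(A_{t_{i+1}}-A_{t_i})$ are $\GG_{t_i}$-measurable, so
\[
\EE\Big[\psi(X_s)\int_Ig(\BX)\,dA\Big]=\EE\int_I(\chi g)(\BX)\,dA
=\int\psi(x)p(s,x)G(g\mu)(s,x)\,dx .
\]
Let $g\uparrow1$. On $\{s<\zeta\}$, $\EE[A_T-A_s|\FF_s]$ is a function of
$X_s$, so it equals $G\mu(\BX_s)$. The function $G\mu$ is excessive, hence
right-continuous along paths \cite[II.2.12]{BG}. This proves (ii).

By (ii) and the uniqueness of the Doob--Meyer decomposition, an integrable
AF is determined by its measure. If $A,U$ are integrable and $dU\ll d|A|$,
the measure of $U$ has a density $g$ with respect to that of $|A|$, and so
$dU=g(\BX)\,d|A|$. Taking $U=A$ gives the first formula in (\ref{revuz}).

For a general $A$ let $\ell$ be the Lebesgue measure plus $\delta_T$, and
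let $\Theta$ be the optional projection of
$t\mapsto\int_{I\cap[t,T]}\exp(|A|_{t-}-|A|_v)\,\ell(dv)$. Then $\Theta$ is
positive and left-continuous on $I$. By (\ref{comm}), $\Theta_t$ is
$\GG_s$-measurable for $s<t$. By Fubini's theorem,
$\EE\int_I\Theta\,d|A|\le T+1$. Thus $A'=\int\Theta\,d|A|$ is an integrable
AF. Applying the preceding paragraph to $\one_{\{\Theta>1/n\}}dA$ and
letting $n\to\infty$, we get $dA=g(\BX)\,dA'$. So $A$ corresponds to
$g\mu'$, where $\mu'$ is the measure of $A'$. In particular, every AF
becomes integrable after multiplication by a positive function of $\BX$.
This reduces the rest of (i), and (iii), to the integrable case.
\end{proof}

\begin{lemma}
\label{bdd}
If $\mu$ is smooth and $G|\mu|$ is bounded, then $v=G\mu$ has a locally
square integrable gradient, and the martingale part of $v(\BX)$ is
$\int\sigma\nabla v(\BX)\,dB$.
\end{lemma}
\begin{proof}
Assume $\mu\ge0$, write $A=A^\mu$, and use Meyer's approximate Laplacians
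\[
g_n(s,x)=n\Big(v(s,x)-\int p_E(s,x,s+\tfrac1n,y)\,v(s+\tfrac1n,y)\,dy\Big),
\]
with $v=0$ after $T$. Then $g_n\ge0$ is bounded, $Gg_n\uparrow v$, and
$g_n(\BX_t)=n\EE[A_{t+1/n}-A_t|\FF_t]$ on $I$. By the energy inequality,
the variables $\int_Ig_n(\BX)\,dt$ are bounded in $L^2$. For every bounded
martingale $Q$,
\[
\EE\Big[Q_T\int_Ig_n(\BX)\,dt\Big]
=\EE\int_0^TnQ_t(A_{t+1/n}-A_t)\,dt\to\EE\int_0^TQ\,dA=\EE[Q_TA_T].
\]
Hence the martingale parts of $Gg_n(\BX)$ converge weakly in $L^2$ to that
of $v(\BX)$. By (\ref{ito}) and the It\^o isometry, $\sigma\nabla Gg_n$
converges weakly in $L^2(p\,dt\,dx)$ to some $z$, and the limit martingale
is $\int z(\BX)\,dB$. Since $Gg_n\to v$ boundedly, $z=\sigma\nabla v$.
\end{proof}

\section{Reflected BSDEs with measurable obstacles}

In this section $(\FF_t)$ is any filtration satisfying the usual conditions
in which all martingales are continuous, $\zeta>0$ is a stopping time, and
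$I=[0,T]\cap[0,\zeta)$. All processes are adapted. A stopping time with
values in $I$ is called a \emph{time in} $I$. A \emph{chain} is an
increasing sequence of such times with $\bigcup_j[0,\tau_j]=I$. Chains
exist because $\zeta$ is predictable. We assume the following.
\begin{enumerate}
\item[(H1)] $V$ is c\`adl\`ag, $V_0=0$, $\EE|V|_T<\infty$, and $dV$ is
carried by $I$.
\item[(H2)] $D_t$ is a closed convex set containing $0$, the processes
$\dist(y,D_t)$ are progressive, and $D_t=\R^m$ for $t\notin I$.
\item[(H3)] $\bar B(H^*_t,\epsilon_t)\subset D_t$ for a.e.\ $t\in I$, where
$H^*$ is c\`adl\`ag on $I$, and $\epsilon>0$ is progressive and bounded
away from zero on compact subintervals of $I$.
\end{enumerate}
Let $\cA$ be the set of c\`adl\`ag processes $H$ on $I$ such that a.s.\
$H_t\in D_t$ for a.e.\ $t$. A process $Y$ \emph{vanishes at the end of} $I$
if it is of class (D), $Y_T=0$ on $\{T<\zeta\}$, and $Y_{\zeta-}=0$ on
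$\{\zeta\le T\}$. In that case $\EE|Y_{\tau_j}|\to0$ for every chain. An
example is the potential of $|V|$,
\[
N_t=\EE\big[|V|_T-|V|_t\,\big|\,\FF_t\big].
\]
Note that $\Delta N=-\Delta|V|\le0$.

\begin{definition}
A \emph{triple} $(Y,M,K)$ consists of a process $Y$ vanishing at the end of
$I$, a local martingale $M$ on $I$, and a c\`adl\`ag process $K$ of finite
variation on compact subintervals of $I$, such that $M_0=K_0=0$ and
$dY=-dV-dK+dM$ on $I$. The triple is \emph{minimal} if for every
$H\in\cA$, a.s.,
\begin{equation}
\label{min}
\la Y_--H_-,dK\ra\le0\quad\text{as a measure on }I.
\end{equation}
A \emph{solution} is a minimal triple with $Y\in\cA$.
\end{definition}

We start with the estimate that gives uniqueness.

\begin{lemma}
\label{comp}
Let $dW=-dV'-dU+dM$ on $I$, where $W$ is of class {\rm(D)}, $V'$ satisfies
{\rm(H1)}, $U$ has locally finite variation and $M$ is a local martingale.
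Let $\kappa$ be a positive nonincreasing $C^1$ function on $[0,T]$. Then
for times $\rho\le\tau$ in $I$,
\begin{multline}
\label{c1}
\Phi_{\kappa(\rho)}(W_\rho)+\frac{r-1}2\,
\EE\Big[\int_\rho^\tau\frac{d[M]}{\Psi_\kappa(W)}\Big|\FF_\rho\Big]\\
\le\EE\Big[|W_\tau|+\int_\rho^\tau d|V'|
+\int_\rho^\tau\kappa^{-1}\la W_-,dU\ra^+\Big|\FF_\rho\Big].
\end{multline}
If $W$ vanishes at the end of $I$ and $\la W_-,dU\ra\le0$, then for
$t\in I$, with $N'$ the potential of $|V'|$,
\begin{equation}
\label{c2}
|W_t|\le N'_t,\qquad
\EE\Big[\int_{I\cap(t,T]}\frac{d[M]}{\Psi_\kappa(W)}\Big|\FF_t\Big]
\le\frac2{r-1}N'_t .
\end{equation}
In particular, there is at most one solution, and $|Y|\le N$ for every
minimal triple.
\end{lemma}
\begin{proof}
Apply It\^o's formula to $\Phi_{\kappa(t)}(W_t)$. The time derivative and
the jump corrections are nonnegative, so (\ref{phi}) gives (\ref{c1}) after
localization. Letting $\tau$ run through a chain gives the second
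inequality in (\ref{c2}), and also $\Phi_\kappa(W)\le N'$ for constant
$\kappa$. Now let $\kappa\downarrow0$. For the last assertions, apply
(\ref{c2}) to the difference of two solutions, and to $Y$ with $H=0$.
\end{proof}

Call a time $\tau$ in $I$ \emph{good} if there are constants
$c,\varepsilon>0$ and a c\`adl\`ag process $S$ with $|S_0|+|S|_T\le c$ such
that $N_t\le c$ for $t<\tau$ and $\bar B(S_t,\varepsilon)\subset D_t$ for
a.e.\ $t<\tau$.

\begin{lemma}
\label{good}
\begin{enumerate}[\rm(i)]
\item There are good times $\tau_j$ such that $\EE N_{\tau_j}\to0$ and
$P(\tau_j<\rho)\to0$ for every time $\rho$ in $I$.
\item If $\tau$ is good, there is $C=C(c,\varepsilon)$ such that for every
minimal triple and every stopping time $\rho\le\tau$,
\[
\EE\big[|K|_\tau-|K|_\rho\,\big|\,\FF_\rho\big]\le C,\qquad
\EE\big(|K|_\tau^2+[M]_\tau\big)\le C .
\]
Here {\rm(\ref{min})} is needed only for $H=0$ and
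$H=(S+\varepsilon e)\one_{[0,\tau)}$, $|e|=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take a chain $(\rho_j)$. Let $S$ be the step process that starts at
$H^*_0$ and jumps to the current value of $H^*$ whenever $|S-H^*|$ would
exceed $\varepsilon$. It has finitely many jumps on $[0,\rho_j]$. Put
\[
\tau_j=\rho_j\wedge\inf\{t:\epsilon_t<2\varepsilon\text{ or }
N_t+|S_0|+|S|_t>c/2\}.
\]
This time is good, with the process $S\one_{[0,\tau_j)}$. Choosing
$\varepsilon$ small and then $c$ large, we get $P(\tau_j<\rho_j)<1/j$.
Finally, $\EE N_{\tau_j}=\EE(|V|_T-|V|_{\tau_j})\to0$.

(ii) Letting $e$ run through a countable dense subset of the sphere gives
\begin{equation}
\label{margin}
\la Y_--S_-,dK\ra\le-\varepsilon\,d|K|\quad\text{on }(0,\tau].
\end{equation}
On $\{\tau>0\}$ we have $|Y-S|\le2c$ on $[0,\tau]$, because $|Y|\le N$ and
$N$ has no upward jumps. It\^o's formula for $|Y-S|^2$ gives, on
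$\{\rho<\tau\}$,
\[
\EE\big[[M]_\tau-[M]_\rho+2\varepsilon(|K|_\tau-|K|_\rho)\big|\FF_\rho\big]
\le4c^2+4c(N_\rho+c)\le12c^2 .
\]
Since $|K|$ is predictable, the energy inequality bounds $\EE|K|_\tau^2$.
\end{proof}

We shall use the following integration by parts formula. Let $A,U$ be
c\`adl\`ag on $[0,T]$, null at $0$, with square integrable variations, and
let $W_t=\EE[U_T-U_t|\FF_t]$. Then
\begin{equation}
\label{parts}
\EE\int_0^T\la W_-,dA\ra=\EE\int_0^T\la A,dU\ra .
\end{equation}

\begin{lemma}
\label{cpt}
Let $I=[0,T]$ and let $T$ be good. Let $(Y^\alpha,M^\alpha,K^\alpha)$ be a
net of triples satisfying $|Y^\alpha|\le c$ and the bounds of Lemma
{\rm\ref{good}(ii)}. Then there is a triple $(Y,M,K)$ with $|Y|\le c$ and
$\EE|K|_T^2\le C$ such that, along a subnet, $Y^\alpha\to Y$ weakly in
$L^2(dt\otimes P)$. Moreover, $\EE\int_0^T\la Y^\alpha-Y,dA\ra\to0$ along
this subnet for every continuous $A$ with $\EE|A|_T^2<\infty$.
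\end{lemma}
\begin{proof}
Along a subnet, $(Y^\alpha,M^\alpha_T)$ converges weakly to some
$(Y^0,M_T)$. Put $M_t=\EE[M_T|\FF_t]$. By Mazur's lemma there is a sequence
of convex combinations $(\tilde Y^n,\tilde M^n,\tilde K^n)$ such that
$\tilde Y^n\to Y^0$ a.e.\ and $\tilde M^n\to M$ uniformly, a.s. Then
$\tilde K^n_T-\tilde K^n_t$ converges for a.e.\ $(t,\omega)$. By Helly's
theorem, for a.e.\ $\omega$ the limit coincides a.e.\ with a c\`adl\`ag
function $J$ such that $J_T=0$, whose variation is at most
$\liminf|\tilde K^n|_T$. The process $Y_t=J_t+V_T-V_t-M_T+M_t$ is
c\`adl\`ag and equals $Y^0$ a.e., so it is adapted. Take $K=J_0-J$ and use
Fatou's lemma.

For the last assertion assume $A_t=0$ for $t\le0$, and put
$A^\delta_t=\delta^{-1}\int_{t-\delta}^tA_s\,ds$. The assertion holds for
$A^\delta$ by weak convergence. By (\ref{parts}), the error caused by
replacing $A$ with $A^\delta$ is at most
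$2\sqrt C\,\|\sup_t|A_t-A_t^\delta|\|_{L^2}$, which tends to $0$.
\end{proof}

\begin{proposition}
\label{core}
If $I=[0,T]$, $N\le c$ and $\bar B(0,\varepsilon)\subset D_t$ for all $t$,
then there is a solution.
\end{proposition}
\begin{proof}
We may assume $\varepsilon\le1$. The time $T$ is good with $S=0$. Let
$\cA_c$ consist of the elements of $\cA$ bounded by $c+1$. Stopping times
denoted by $\tau$ take values in $(0,T]$.

\emph{Step 1. The scheme.} Given $\tau$, choose $H^1,H^2,\dots\in\cA_c$
such that
\[
\sup_i\la e,H^i_{\tau-}\ra
=\operatorname*{ess\,sup}_{H\in\cA_c}\la e,H_{\tau-}\ra,\qquad
e\in\mathbb Q^m .
\]
Let $C_\tau$ be the closed convex hull of the points $H^i_{\tau-}$. This is
an $\FF_\tau$-measurable compact convex set. It contains $H_{\tau-}$ a.s.\
for every $H\in\cA_c$, and $C_\tau=C_{\tau'}$ a.s.\ on $\{\tau=\tau'\}$.

Let $\delta_n$ be the Hausdorff distance between $C_\tau$ and the finite
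set of convex combinations of $H^1_{\tau-},\dots,H^n_{\tau-}$ with weights
in $n^{-1}\mathbb Z$. By compactness, $\delta_n\to0$ boundedly. If
$\eta\in C_\tau$ is $\FF_\tau$-measurable, there are $\FF_\tau$-measurable
weights $\theta_i$ with $|\eta-\sum_{i\le n}\theta_iH^i_{\tau-}|\le\delta_n$.
The martingales $\theta_i(t)=\EE[\theta_i|\FF_t]$ are continuous, so
\begin{equation}
\label{sel}
H=\sum_{i\le n}\theta_i(\cdot)H^i\in\cA_c,\qquad
|\eta-H_{\tau-}|\le\delta_n .
\end{equation}

Let $\pi\subset(0,T]\times\Omega$ be a finite union of graphs of stopping
times. Such sets are directed by inclusion. Let $\tau_1<\dots<\tau_l$ be
the successive points of $\pi$, equal to $\infty$ once $\pi$ is exhausted.
Define $k_l,\dots,k_1$ recursively by $k_i=0$ on $\{\tau_i=\infty\}$ and,
elsewhere,
\[
k_i=\Pi_{C_{\tau_i}}\eta_i-\eta_i,\qquad
\eta_i=\EE\Big[V_T-V_{\tau_i-}+\sum_{j>i}k_j\Big|\FF_{\tau_i}\Big].
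\]
Put $K^\pi_t=\sum_ik_i\one_{\{\tau_i\le t\}}$ and
$Y^\pi_t=\EE[(V+K^\pi)_T-(V+K^\pi)_t|\FF_t]$. This defines a triple with
$Y^\pi_{\tau_i-}=\Pi_{C_{\tau_i}}\eta_i$. By (\ref{proj}), it satisfies
(\ref{min}) for all $H\in\cA_c$. Also, $Y^\pi_{\tau-}\in C_\tau$ whenever
$\pi$ contains the graph of $\tau$. By Lemmas \ref{comp} and \ref{good},
$|Y^\pi|\le c$ and $\EE|K^\pi|_T^2\le C$. Let $(Y,M,K)$ be given by Lemma
\ref{cpt}. All limits in $\pi$ below are taken along the subnet from that
lemma.

\emph{Step 2. For every $\tau$, $Y^\pi_{\tau-}\to Y_{\tau-}$ weakly in
$L^2$, and $Y_{\tau-}\in C_\tau$.} Let $\rho<\tau$ belong to a sequence
announcing $\tau$, fix $n$, and put
\[
w=\max_{i\le n}\sup_{\rho\le t<\tau}|H^i_t-H^i_\rho| .
\]
Suppose that $\pi$ contains the graph of $\tau$. Take $\theta_i$ and $H$ as
in (\ref{sel}) for $\eta=Y^\pi_{\tau-}$. The process
$Q_t=\sum_{i\le n}\theta_i(t)H^i_\rho$ is a martingale after $\rho$. We
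have $|H-Q|\le w$ on $[\rho,\tau)$ and
$|Y^\pi_{\tau-}-Q_\tau|\le\delta_n+w$. By (\ref{min}),
$\la Y^\pi_--Q,dK^\pi\ra\le w\,d|K^\pi|$ on $(\rho,\tau)$. It\^o's formula
therefore gives $|Y^\pi_t-Q_t|^2\le\EE[\Xi|\FF_t]$ for $\rho\le t<\tau$,
where
\[
\Xi=(\delta_n+w)^2+2w|K^\pi|_T+4(c+1)(|V|_{\tau-}-|V|_\rho).
\]
Also $|Q_t-\EE[Y^\pi_{\tau-}|\FF_t]|^2\le\EE[\Xi|\FF_t]$. Doob's maximal
inequality implies $\EE\sup_t\EE[\Xi|\FF_t]^{1/2}\le2(\EE\Xi)^{1/2}$. Hence
\begin{equation}
\label{key}
\EE\sup_{\rho\le t<\tau}\big|Y^\pi_t-\EE[Y^\pi_{\tau-}|\FF_t]\big|
\le4\,\beta(n,\rho)^{1/2},
\end{equation}
where
\[
\beta(n,\rho)=\EE(\delta_n+w)^2+2\sqrt C\,\|w\|_{L^2}
+4(c+1)\EE(|V|_{\tau-}-|V|_\rho).
\]
This bound does not depend on $\pi$, and it tends to $\EE\delta_n^2$ as
$\rho\uparrow\tau$.

Let $b$ be a weak cluster point of $Y^\pi_{\tau-}$. Then $b\in C_\tau$. The
functional $\xi\mapsto\EE\operatorname{ess\,sup}_{[\rho,\tau)}|\xi_t|$ is
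convex and lower semicontinuous on $L^2(dt\otimes P)$, hence weakly lower
semicontinuous. So (\ref{key}) holds with $Y_t-\EE[b|\FF_t]$ inside the
supremum. Letting $t\uparrow\tau$ gives
$\EE|Y_{\tau-}-b|\le4\beta(n,\rho)^{1/2}$. Letting $\rho\uparrow\tau$ and
then $n\to\infty$, we get $b=Y_{\tau-}$.

\emph{Step 3. $Y\in\cA_c$.} Fix $\delta>0$. By Step 2 and (\ref{sel}), for
each $t\in(0,T]$ there is $H\in\cA_c$ with $\EE|Y_{t-}-H_{t-}|<\delta$.
Hence $\EE\dist(Y_s,D_s)<\delta$ for a.e.\ $s$ in some interval
$(t-h_t,t)$. The union of these intervals is the union of countably many of
them, and it omits only countably many points of $(0,T]$. Thus
$\EE\dist(Y_s,D_s)<\delta$ for a.e.\ $s$, and $\delta$ is arbitrary.

\emph{Step 4. Minimality.} Put $W=Y^\pi-Y$ and $U=K^\pi-K$. By Step 2,
$\EE\int\la W_-,dA\ra\to0$ for every square integrable step process $A$
with a bounded number of jumps. Such processes approximate $K$ in the norm
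$\|\sup_t|\cdot|\|_{L^2}$. So (\ref{parts}) gives
$\EE\int\la W_-,dK\ra\to0$. By It\^o's formula,
\[
\EE|W_0|^2+\EE[W]_T-2\EE\int_0^T\la W_-,dK^\pi\ra
=-2\EE\int_0^T\la W_-,dK\ra\to0 .
\]
By Step 3, each of the three terms on the left is nonnegative, so each
tends to $0$. Combining $\EE[W]_T\to0$ with Step 2, we see that $W_\rho\to0$
weakly for every stopping time $\rho\le T$. If $F=g\one_{[\rho,T]}$ with
$g$ bounded and $\FF_\rho$-measurable, then
$\EE\int\la F_-,dU\ra=\EE\la g,W_\rho\ra\to0$. By approximation with step
processes, $\EE\int\la F_-,dU\ra\to0$ for every bounded c\`adl\`ag $F$.
Therefore, for $H\in\cA_c$,
\begin{align*}
\EE\int_0^T\la Y_--H_-,dK\ra&=\lim\EE\int_0^T\la Y_--H_-,dK^\pi\ra\\
&=\lim\EE\int_0^T\la Y^\pi_--H_-,dK^\pi\ra\le0 .
\end{align*}
Replace $H$ by $Y+\one_\Gamma\one_{[s,t)}(H-Y)$ with $\Gamma\in\FF_s$. The
sets $(s,t]\times\Gamma$ generate the predictable $\sigma$-field on
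$(0,T]\times\Omega$, so (\ref{min}) follows for $H\in\cA_c$. If $H\in\cA$
is bounded, then $Y+\theta(H-Y)\in\cA_c$ for small $\theta>0$. A general
$H\in\cA$ is handled by truncating it to $H\min(1,n/|H|)\in\cA$.
\end{proof}

\begin{theorem}
\label{bsde}
Under {\rm(H1)--(H3)} there is a unique solution $(Y,M,K)$. Let
$(Y^n,M^n,K^n)$ be the solution on $[0,T]$ for the data
\[
D^n_t=D_t+\bar B(0,1/n),\qquad dV^n=\one_{\{N_-\le n\}}dV .
\]
Then for every time $\rho$ in $I$,
$\sup_{t\le\rho}(|Y^n_t-Y_t|+|K^n_t-K_t|)+[M^n-M]_\rho\to0$ in probability.
\end{theorem}
\begin{proof}
Clearly $\EE|V^n-V|_T\to0$. The potential of $|V^n|$ is at most
$N\wedge n$. Indeed, fix $t$ and let
$\rho=\inf\{s>t:N_{s-}\le n\}\wedge T$. If $\rho>t$ and $N_{\rho-}\le n$,
then
\[
\EE[|V^n|_T-|V^n|_t\,|\,\FF_\rho]\le\Delta|V|_\rho+N_\rho=N_{\rho-}\le n .
\]
Otherwise $|V^n|_\rho=|V^n|_t$ and $N_\rho\le n$. So Proposition \ref{core}
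provides $(Y^n,M^n,K^n)$. Since $|Y^n|\le N$, the process $Y^n$ vanishes at
the end of $I$ and off $I$, and $dK^n$ is carried by $I$. Testing with
$H\one_{[0,\tau_j)}$ for a chain $(\tau_j)$ shows that the restriction to
$I$ is a solution as well.

Let $\tau$ be good for $(V,D)$. It is good for each $(V^n,D^n)$ with the
same constants, so $\EE|K^n|_\tau\le C$. Let $l\ge n\ge1/\varepsilon$,
$W=Y^n-Y^l$ and $\theta=1/(n\varepsilon)$. Since $D^l\subset D^n$, we have
$\la W_-,dK^n\ra\le0$. By (\ref{pull}),
$((1-\theta)Y^n+\theta S)\one_{[0,\tau)}\in\cA$, and hence
$-\la W_-,dK^l\ra\le2c\theta\,d|K^l|$ on $(0,\tau]$. Apply (\ref{c1}) with
$\kappa=1$, and use $|W|\le2N$ after $\tau$. For every stopping time
$\rho\le T$, both
\[
\EE\Phi_1(W_\rho)\qquad\text{and}\qquad
\frac{r-1}2\,\EE\int_0^\tau\frac{d[M^n-M^l]}{(1+2N)^r}
\]
are at most $4\EE N_\tau+\EE|V^n-V^l|_T+2cC\theta$. Let $n\to\infty$, and
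then let $\tau$ run through the times of Lemma \ref{good}(i). Taking for
$\rho$ the first time when $|W|$ exceeds a given level, we see that $(Y^n)$
is uniformly Cauchy in probability. Likewise, $[M^n-M^l]_\rho\to0$ in
probability for each time $\rho$ in $I$. This gives limits $Y,M,K$ with the
stated convergence.

We have $|Y|\le N$ and $Y\in\cA$. For good $\tau$, Fatou's lemma gives
$\liminf|K^n|_\tau<\infty$ a.s., also along any fixed subsequence. So $K$
has finite variation on $[0,\tau]$. Moreover, the integrals
$\int_s^t\la Y^n_--H_-,dK^n\ra$, $s<t\le\tau$, converge pathwise to
$\int_s^t\la Y_--H_-,dK\ra$ along a subsequence depending on $\omega$. For
$H\in\cA$ they are nonpositive, which proves (\ref{min}).
\end{proof}

\begin{proposition}
\label{pen}
Let $(Y,M,K)$ be the solution and suppose that $K$ is continuous. Let
$(Y^n,M^n,K^n)$ now denote triples with
$dK^n_t=n(\Pi_{D_t}Y^n_t-Y^n_t)\,dt$. Then
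$\EE\one_{\{t\in I\}}|Y^n_t-Y_t|\to0$ for all $t$, and
$[M^n-M]_\rho\to0$ in probability for every time $\rho$ in $I$.
\end{proposition}
\begin{proof}
These triples are minimal by (\ref{proj}). Suppose first that $I=[0,T]$ and
$T$ is good. Let $Y'$ be a limit point given by Lemma \ref{cpt}. Since
$n\EE\int\dist(Y^n_t,D_t)\,dt=\EE|K^n|_T\le C$, we have $Y'\in\cA$. By
It\^o's formula and Lemma \ref{cpt}, along the corresponding subnet,
\begin{align*}
\EE|Y^n_t-Y_t|^2+\EE\int_t^Td[M^n-M]&\le2\EE\int_t^T\la Y-Y^n,dK\ra\\
&\to2\EE\int_t^T\la Y-Y',dK\ra\le0 .
\end{align*}
This applies to every subsequence, which proves the assertion in this case.

In general, take a good $\tau$. On $[0,T]$ consider the obstacle equal to
$D$ before $\tau$ and to $\R^m$ afterwards, and the driving process
$V_{t\wedge\tau}+Y_\tau\one_{\{0<\tau\le t\}}$. For these data $T$ is good,
because $|Y_\tau|\le N_\tau$. Their solution is
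$(Y\one_{[0,\tau)},M_{\cdot\wedge\tau},K_{\cdot\wedge\tau})$. The penalized
equations are BSDEs with Lipschitz generators and square integrable data,
and their solutions $(\bar Y^n,\bar M^n,\bar K^n)$ converge by the first
part. Redefine $\bar Y^n_\tau$ as $Y_\tau$, and apply (\ref{c1}) to
$Y^n-\bar Y^n$ on $[0,\tau]$. As the penalty is monotone,
\[
\EE|Y^n_{t\wedge\tau}-\bar Y^n_{t\wedge\tau}|\le2\EE N_\tau,\qquad
\frac{r-1}2\,\EE\int_0^\tau\frac{d[M^n-\bar M^n]}{(1+2N)^r}\le2\EE N_\tau .
\]
After $\tau$ we have $|Y^n-Y|\le2N$. Lemma \ref{good}(i) completes the
proof.
\end{proof}

\section{Probabilistic solutions of the obstacle problem}

We return to the diffusion of Section 2. We always assume that $f$ is
Borel, and that $(t,x)\mapsto\dist(y,D(t,x))$ is Borel for each $y$. The
assumptions on the data are as follows.
\begin{enumerate}
\item[(A1)] $\varphi\in L^1(E)$ and $\nu\in\RR$.
\item[(A2)] $f(\cdot,\cdot,0,0)\in\LL$.
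\item[(A3)] $|f(t,x,y,z)-f(t,x,y',z')|\le\alpha(|y-y'|+|z-z'|)$ for some
$\alpha\ge0$.
\end{enumerate}
The assumptions on the obstacle are as follows.
\begin{enumerate}
\item[(S1)] There is $\nu_*\in\RR$ such that $u_*=G\nu_*\in D$ a.e.
\item[(S2)] $\bar B(h_*,\epsilon)\subset D$ a.e., where $h_*$ is
quasi-c\`adl\`ag, $\epsilon>0$ is Borel, and $\epsilon(\BX)$ is a.s.\
bounded away from zero on compact subintervals of $I$.
\end{enumerate}

\begin{remark}
(i) Condition (S1) holds if $0\in D$ a.e. Condition (S2) holds if
$\bar B(h_*,\epsilon)\subset D$ with $h_*$ and $\epsilon>0$ continuous on
$E_T$. The separation condition of \cite{KRS2} gives both, with
$\nu_*=\delta_T\otimes\varphi_*+f_*$, $h_*=u_*$ and constant $\epsilon$.

(ii) Bounded first order terms, which may differ from one equation to
another, can be included in $f$.

(iii) We do not require $\varphi\in D(T,\cdot)$. An incompatible terminal
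value is corrected by a part of $\mu$ carried by $\{T\}\times E$.
\end{remark}

\begin{definition}
\label{def}
A Borel function $u$ on $E_T$ and a smooth measure $\mu$ form a
\emph{probabilistic solution} of (\ref{pde}), (\ref{obs}) if the following
conditions hold.
\begin{enumerate}[(a)]
\item $u,\nabla u\in\LL$, $u(T,\cdot)=\varphi$, the process $u(\BX)$ is of
class (D) on $I$, and $u(\BX_t)\to0$ as $t\uparrow\zeta$ on
$\{\zeta\le T\}$.
\item Almost surely, for all $t\in I$,
\[
u(\BX_t)=u(\BX_0)-\int_0^tf_u(\BX_s)\,ds-A^\nu_t-A^\mu_t
+\int_0^t\sigma\nabla u(\BX_s)\,dB_s .
\]
\item $u\in D$ a.e., and for every quasi-c\`adl\`ag $h$ with $h\in D$ a.e.,
\[
\la u(\BX)_--h(\BX)_-,dA^\mu\ra\le0\quad\text{on $I$, a.s.}
\]
\end{enumerate}
\end{definition}

Two solutions are identified if they have the same $\mu$ and their
processes $u(\BX)$ are indistinguishable. Replacing $u(T,\cdot)$ by $0$ and
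$\nu$ by $\nu+\delta_T\otimes\varphi$ turns $u(\BX)$ into a process
vanishing at the end of $I$. We do this whenever we apply Section 3.

Say that a pair of functions $(w,z)$ is \emph{controlled by}
$\gamma\in\RR$ if, for all $\kappa$ as in Lemma \ref{comp} and all $s<T$,
\[
|w|\le G|\gamma|,\qquad
G\big(|z|^2/\Psi_\kappa(w)\big)\le\frac2{r-1}G|\gamma|
\quad\text{a.e.\ on }\{s\}\times E .
\]
By Lemma \ref{af}(ii) and the positivity of $p$, this is what (\ref{c2})
says when $W=w(\BX)$, $V'=A^\gamma$ and $M=\int z(\BX)\,dB$.

\begin{lemma}
\label{ctrl}
\begin{enumerate}[\rm(i)]
\item If $(w,z)$ is controlled by $\gamma$, then
$\||w|+|z|\|_{(\lambda)}\le Cc_\lambda^{1/2}\|\gamma\|_{(\lambda)}$, where
$C$ depends only on $r,c_1$ and $|E_T|$.
\item If the pairs $(w_n,z_n)$ are controlled by the same $\gamma$ and
converge in measure to $(w,z)$, then $w_n\to w$ in $L^r(E_T)$ and
$z_n\to z$ in $\LL$.
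\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $k=\|\gamma\|_{(\lambda)}$, which we may assume positive. Take
$\kappa(t)=ke^{-\lambda t}$ and $\Psi=\Psi_\kappa(w)$. Since
$\|e^{\lambda t}w\|_{L^r}\le k$,
\begin{equation}
\label{psi}
\int_{E_T}e^{\lambda t}\Psi
=k^{1-r}\int_{E_T}(k+e^{\lambda t}|w|)^r\le Ck .
\end{equation}
By (\ref{norm}), $\|\Psi\|_{(\lambda)}\le2Cc_\lambda k$. It remains to use
\begin{equation}
\label{young}
|w|+|z|\le\eta|z|^2/\Psi+(1+\eta^{-1})\Psi,\qquad\eta=c_\lambda^{1/2}.
\end{equation}

(ii) The first assertion follows by dominated convergence. Put
$\Psi=(1+G|\gamma|)^r\in L^1(E_T)$. The functions $|z_n|^2/\Psi$, and by
Fatou's lemma also $|z|^2/\Psi$, are bounded in $\LL$. For $R>0$,
\[
|z_n-z|\le R^{-1}|z_n-z|^2/\Psi+\min(|z_n-z|,R\Psi),
\]
and the last term tends to $0$ in $L^1(E_T)$. Now let $R\to\infty$.
\end{proof}

\begin{proposition}
\label{lin}
Assume {\rm(A1), (S1), (S2)}, and let $f=g\in\LL$ be independent of
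$(y,z)$. Then there is a unique solution $(u^g,\mu^g)$. The function
$w=u^g-u_*$, together with $\sigma\nabla w$, is controlled by
$\gamma=\delta_T\otimes\varphi+\nu+g-\nu_*$. In the same sense, the
difference of two solutions with the same $D$ is controlled by the
difference of the measures $\delta_T\otimes\varphi+\nu+g$.
\end{proposition}
\begin{proof}
Each of two solutions is a test function for the other. So the last
assertion and uniqueness follow from Lemmas \ref{comp} and \ref{af}(i).

For existence, redefine $D$ as $\R^m$ on the null set where $u_*\notin D$.
Put $V=A^\gamma$ and $D_t=D(\BX_t)-u_*(\BX_t)$ for $t\in I$. Then
(H1)--(H3) hold and $N=G|\gamma|(\BX)$ on $I$. Let $(Y,M,K)$ and
$(Y^n,M^n,K^n)$ be as in Theorem \ref{bsde}. Each $V^n$ is an AF, say
$V^n=A^{\gamma_n}$, and $|\gamma_n|\le|\gamma|$.

We claim that $K^n$ is an AF. Fix $s$. Using a regular conditional
probability, take the conditional expectations given $\GG_s$ of the paths
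of $Y^n$, $M^n-M^n_s$ and $K^n-K^n_s$ on $[s,T]$. Call them $Y',M',K'$. By
(\ref{comm}) they are adapted and $M'$ is a martingale. They satisfy
$dY'=-dV^n-dK'+dM'$. Since $D^n_t$ is convex and $\GG_s$-measurable for
$t\ge s$, we have $Y'_t\in D^n_t$ for a.e.\ $t$. Thus $Y'\one_{[s,T]}$ is a
test process for $K^n$, and It\^o's formula gives, for $t\ge s$,
\[
\EE|Y^n_t-Y'_t|^2\le-2\EE\int_t^T\la Y^n_--Y'_-,dK'\ra=0 .
\]
The equality holds because $K'$ is $\GG_s$-measurable. So $Y^n=Y'$ on
$[s,T]$. By uniqueness of the semimartingale decomposition,
$K^n-K^n_s=K'$, which proves the claim.

By Lemma \ref{af}, $K^n=A^{\mu_n}$ and $Y^n=w_n(\BX)$ with
$w_n=G(\gamma_n+\mu_n)$. The potential $G|\gamma_n|$ is bounded, and so is
$G|\mu_n|$ by Lemma \ref{good}(ii). Lemma \ref{bdd} gives
$M^n=\int z_n(\BX)\,dB$ with $z_n=\sigma\nabla w_n$. By Lemma \ref{comp},
$(w_n,z_n)$ is controlled by $\gamma$.

By Theorem \ref{bsde}, $K$ is an AF, so $K=A^\mu$ for a smooth $\mu$. Also
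$Y=w(\BX)$, where $w$ is the componentwise upper limit of a suitable
subsequence of $(w_n)$. Moreover, $z_n$ converges in measure to some $z$,
and $M=\int z(\BX)\,dB$. Lemma \ref{ctrl}(ii) shows that
$z=\sigma\nabla w\in\LL$. By Lemma \ref{comp}, $(w,z)$ is controlled by
$\gamma$.

The special case $D=\R^m$, $u_*=0$ of this argument shows that for every
$\gamma'\in\RR$,
\begin{equation}
\label{grad}
\nabla G\gamma'\in\LL,\qquad
d\,G\gamma'(\BX)=-dA^{\gamma'}+\sigma\nabla G\gamma'(\BX)\,dB .
\end{equation}
Applying this to $\nu_*$, we conclude that $u^g=w+u_*$, with
$u^g(T,\cdot)=\varphi$, and $\mu^g=\mu$ form a solution.
\end{proof}

\begin{theorem}
\label{main}
Assume {\rm(A1)--(A3), (S1), (S2)}.
\begin{enumerate}[\rm(i)]
\item There is a unique probabilistic solution $(u,\mu)$, and
$u\in L^r(E_T)$.
\item If $u'$ is the solution for data $\varphi',\nu',f'$ satisfying
{\rm(A1)--(A3)} and for the same $D$, then
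\[
\|u-u'\|_{L^r}+\|\nabla(u-u')\|_\RR\le
C\big(\|\varphi-\varphi'\|_{L^1}+\|\nu-\nu'\|_\RR
+\|f_{u'}-f'_{u'}\|_\RR\big),
\]
where $C$ does not depend on $D$.
\item Let $u_n$ solve the unconstrained problem
\[
\frac{\partial u_n}{\partial t}+L_tu_n=-f_{u_n}-\nu+n(u_n-\Pi_Du_n),
\qquad u_n(T,\cdot)=\varphi,\quad u_{n|\partial E}=0 .
\]
If $A^\mu$ is continuous, then
$\|u_n-u\|_{L^r}+\|\nabla(u_n-u)\|_\RR\to0$.
\item $A^\mu$ is continuous if $A^\nu$ is continuous,
$\varphi\in D(T,\cdot)$ a.e., and $(t,x)\mapsto\Pi_{D(t,x)}y$ is continuous
on $E_T$ for each $y$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{ctrl}(i) we can fix $\lambda$ so that every pair controlled
by $\gamma$ satisfies
\begin{equation}
\label{half}
\alpha\||w|+|z|\|_{(\lambda)}\le\tfrac12\|\gamma\|_{(\lambda)} .
\end{equation}

(i) By Proposition \ref{lin} and (\ref{half}), the map $\Gamma g=f_{u^g}$
is a contraction of $\LL$. Solutions correspond exactly to its fixed
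points. Finally, $|u-u_*|\le G|\gamma|\in L^r(E_T)$.

(ii) The difference $u-u'$ is controlled by
\[
\gamma=\delta_T\otimes(\varphi-\varphi')+(\nu-\nu')+(f_{u'}-f'_{u'})
+(f_u-f_{u'}).
\]
By (\ref{half}), the last term has norm at most
$\frac12\|\gamma\|_{(\lambda)}$, so it can be absorbed. Now use
$\|u-u'\|_{L^r}\le\|\gamma\|_{(\lambda)}$ and Lemma \ref{ctrl}(i).

(iii) Since $|\Pi_D0|\le|u_*|$, the function $f+n(\Pi_Dy-y)$ satisfies (A2)
and (A3). So $u_n$ exists and is unique by (i), applied with the obstacle
$\R^m$. Let $\bar u_n$ solve the same penalized problem with $f$ replaced
by the fixed function $f_u$. By Lemma \ref{comp}, all the functions
$\bar u_n-u_*$ are controlled by one measure. By Proposition \ref{pen} and
Lemma \ref{ctrl}(ii), $\bar u_n\to u$ in $L^r$ and
$\nabla\bar u_n\to\nabla u$ in $\LL$. The penalty is monotone, so
$u_n-\bar u_n$ is controlled by $\gamma_n=f_{u_n}-f_u$. By (\ref{half}),
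\[
\|\gamma_n\|_{(\lambda)}\le\tfrac12\|\gamma_n\|_{(\lambda)}
+\|f_{\bar u_n}-f_u\|_{(\lambda)} .
\]
Hence $\gamma_n\to0$, and the assertion follows.

(iv) Let $Y=u(\BX)$, with $u(T,\cdot)=\varphi$, and let $\tau$ be a time in
$I$. By right-continuity, or by the assumption on $\varphi$ if $\tau=T$, we
have $Y_\tau\in D(\BX_\tau)$. The process
$H_t=\Pi_{D(\BX_t)}\EE[Y_\tau|\FF_t]$ is continuous on $I$, and
$H_\tau=Y_\tau$. The solution was constructed in Theorem \ref{bsde}, so
(\ref{min}) applies to $H-u_*(\BX)$. It gives
$|\Delta A^\mu_\tau|^2=\la Y_{\tau-}-Y_\tau,\Delta A^\mu_\tau\ra\le0$.
\end{proof}

Under the assumptions of \cite{KRS2}, parts (iii) and (iv) apply. The
solution found there is the limit of the same sequence $(u_n)$, so it
coincides with ours.

Recall that $D$ is lower semicontinuous if $(t,x)\mapsto\dist(y,D(t,x))$ is
upper semicontinuous for each $y$.

\begin{corollary}
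\label{cont}
Assume {\rm(A1)--(A3)}. Let $D$ be defined and lower semicontinuous on
$[0,T]\times\bar E$, with nonempty interiors. If
\begin{equation}
\label{compat}
0\in D(t,x)\quad\text{for all }(t,x)\in[0,T]\times\partial E,
\end{equation}
then {\rm(S1)} and {\rm(S2)} hold, so there is a unique solution.
Conversely, if $D$ has a closed graph, $E$ is Lipschitz and a solution
exists, then {\rm(\ref{compat})} holds.
\end{corollary}
\begin{proof}
An interior point of $D(t,x)$ lies in the interior of a simplex with
vertices in $D(t,x)$. By lower semicontinuity, a fixed ball around it lies
in $D(t',x')$ for all $(t',x')$ near $(t,x)$. A partition of unity gives
$\varepsilon>0$ and a continuous $h_0$ with
$\bar B(h_0,2\varepsilon)\subset D$ on $[0,T]\times\bar E$. This proves
(S2).

Extend $h_0$ to a bounded uniformly continuous function on $\R^{1+d}$, and
put
\[
h(s,x)=\lambda E_{s,x}\int_s^\infty e^{-\lambda(t-s)}h_0(\BX_t)\,dt ,
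\]
where $E_{s,x}$ is the expectation under $P_{s,x}$. By the Gaussian bounds,
$|h-h_0|\le\varepsilon$ for large $\lambda$, so
$\bar B(h,\varepsilon)\subset D$. On $[0,T]$, $h(\BX)$ is the sum of a
bounded martingale and a Lipschitz process.

Let $\delta=\min(1,\dist(0,D)/\varepsilon)$. By (\ref{compat}), the sets
$\{\delta\ge1/k\}$ are compact subsets of $E_T$. The function
$q(s,x)=P_{s,x}(\zeta>T+1)$ is positive and continuous on $E_T$. Choose
$C_k>0$ with $C_kq\ge1$ on $\{\delta\ge1/k\}$, and put
$\psi(s)=\inf_k\min(1,k^{-1}+C_ks)$. Then $\psi$ is concave and continuous
on $[0,1]$, $\psi(0)=0$, and $\delta\le\psi(q)\le1$. By (\ref{pull}),
$u_*=\psi(q)h\in D$.

The process $Q_t=q(\BX_t)\one_{\{t<\zeta\}}$ is a martingale, so $\psi(Q)$
is a bounded continuous supermartingale that vanishes off $I$. Hence
$Y^*=\psi(Q)h(\BX)$ has a decomposition $Y^*_0-U+M$ with $dU$ carried by
$I$. By the product rule and the Kunita--Watanabe inequality, the potential
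of $|U|$ is bounded. Since $Y^*_t$ is $\GG_s$-measurable for $t\ge s$,
conditioning on $\GG_s$ gives another decomposition of $Y^*$ on $[s,T]$, by
(\ref{comm}). By uniqueness, $U$ is an AF. Thus $U=A^{\nu'}$ with
$\nu'\in\RR$, and $u_*=G(\nu'+\delta_T\otimes u_*(T,\cdot))$ a.e. This
proves (S1).

For the converse, (a) and (c) of Definition \ref{def} give
$0\in D(\BX_\zeta)$ a.s.\ on $\{\zeta\le T\}$. In a Lipschitz domain all
lateral boundary points are regular. So the law of $\BX_\zeta$ restricted
to $\{\zeta\le T\}$ has support $[0,T]\times\partial E$, and
(\ref{compat}) follows.
\end{proof}

In the next two examples $m=2$, $f=0$, $\nu=0$, and
$v(s,x)=P_{s,x}(\zeta>T)$. The obstacles contain $0$, so (S1) holds.

\begin{example}[Condition (S2) cannot be omitted]
\label{ex1}
Identify $\R^2$ with $\mathbb C$ and fix $t_0\in(0,T)$. Consider the
following two obstacles.
\begin{enumerate}[(a)]
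\item $D(t)=\{y:\la y,ie^{i\theta(t)}\ra\ge0\}$ with $\theta(t)=1/(t-t_0)$
for $t>t_0$, and $D(t)=\R^2$ for $t\le t_0$.
\item $D(t)=[-1,1]e^{i\theta(t)}$, where
$\theta(t)=(t-t_0)\sin(1/(t-t_0))$ for $t>t_0$ and $\theta(t)=0$ for
$t\le t_0$.
\end{enumerate}
In (a) every set contains a unit ball. In (b) the sets are compact and
Hausdorff continuous. Let $\varphi=e^{i\theta(T)}$ and $u'=ve^{i\theta}$.
Since $v(\BX)$ is a martingale on $I$, on each interval $[s,T]$ with
$s>t_0$ the function $u'$ solves the problem, with reaction density
$-i\theta'u'$. Indeed, this vector is an inward normal in (a), and it is
orthogonal to the segment in (b).

Suppose that $(u,\mu)$ is a solution on $[0,T]$. Lemma \ref{comp}, applied
on $[s,T]$, gives $u(\BX)=u'(\BX)$ on $I\cap(t_0,T]$. Consider the event
$\{\zeta>t_0\}$, which has positive probability. On it, $u(\BX)$ has no
right limit at $t_0$ in case (a), and $A^\mu$ has infinite variation near
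$t_0$ in case (b). So there is no solution in either case.
\end{example}

\begin{example}[Penalization may diverge]
\label{ex2}
Let $D_1=\{y_1\ge0\}$, $D_2=\{y_1+y_2\ge0\}$, $\varphi=(-1,-1)$ and
$a_k=T2^{-k^2}$ for $k\ge0$. For $T-t\in(a_{k+1},a_k]$ put $D(t)=D_1$ if
$k$ is odd and $D(t)=D_2$ if $k$ is even, and put $D(T)=\R^2$. Then (S2)
holds with $h_*=(1,1)$. The sets are cones, so $u_n(t,x)=v(t,x)y_n(T-t)$,
where
\[
y_n'(s)=n\big(\Pi_{D(T-s)}y_n(s)-y_n(s)\big),\qquad y_n(0)=\varphi .
\]
Take $n=\lfloor(a_ka_{k+1})^{-1/2}\rfloor$ and let $k\to\infty$. Then
$na_{k+1}\to0$ and $n(a_k-a_{k+1})\to\infty$, so $y_n(a_{k+1})\to\varphi$.
Along even $k$ we get $y_n(a_k)\to\Pi_{D_2}\varphi=0$. Along odd $k$ we get
$y_n(a_{k-1})\to\Pi_{D_2}\Pi_{D_1}\varphi=(\frac12,-\frac12)$. Both points
lie in $D_1\cap D_2$, and the distance from $y_n(s)$ to any such point is
nonincreasing in $s$. Hence $(u_n)$ has the two limit points $0$ and
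$(\frac12,-\frac12)v$.
\end{example}

\section{Variational solutions}

When the reaction has a finite potential, the problem can be stated in
analytic terms. Let $h$ be quasi-c\`adl\`ag and let $\mu$ be smooth. Lemma
\ref{af}(iii), applied to $\int h(\BX)_-\,d|A^\mu|$, gives a Borel function
$\hat h$, unique $|\mu|$-a.e., such that $h(\BX)_-=\hat h(\BX)$ a.e.\ with
respect to $d|A^\mu|$. This is the precise version of $h$ in the sense of
\cite[Section 3]{K18}, which extends the notion of \cite{P}. It equals $h$
if $h$ is quasi-continuous.

\begin{definition}
A pair $(u,\mu)$ with $u,\nabla u\in\LL$ and $\mu\in\RR$ is a
\emph{variational solution} if the following conditions hold.
\begin{enumerate}[(a)]
\item $u=G(\delta_T\otimes\varphi+\nu+f_u+\mu)$ for $t<T$, and
$u(T,\cdot)=\varphi$.
\item $u\in D$ a.e., and $\la\hat u-\hat h,d\mu/d|\mu|\ra\le0$ holds
$|\mu|$-a.e.\ for every quasi-c\`adl\`ag $h$ with $h\in D$ a.e.
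\end{enumerate}
\end{definition}

Condition (a) says that $u$ solves (\ref{pde}) in Stampacchia's duality
sense. For $\mu\in\RR$ it is equivalent to (a) and (b) of Definition
\ref{def}, by Lemma \ref{af}(ii) and (\ref{grad}). By (\ref{revuz}),
condition (b) is equivalent to (c) of that definition. So the variational
solutions are exactly the probabilistic solutions with $\mu\in\RR$, and
under the assumptions of Theorem \ref{main} there is at most one.

\begin{theorem}
\label{var}
Let $(u,\mu)$ be the solution of Theorem {\rm\ref{main}}.
\begin{enumerate}[\rm(i)]
\item Suppose that $f(\cdot,\cdot,0,0)\in L^1(E_T)$ and that $\nu,\nu_*$
are bounded measures. Then $u\in L^\infty(0,T;L^1(E))$ and
$\nabla u\in L^1(E_T)$. If moreover
$\bar B(u_*,\varepsilon)\subset D\subset\bar B(u_*,R)$ a.e.\ for some
$\varepsilon,R>0$, then $\mu$ is bounded.
\item Suppose that $\nu=0$, $\nu_*=\delta_T\otimes\varphi_*+f_*$, and that
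$\varphi,\varphi_*,f_*,f(\cdot,\cdot,0,0)$ are square integrable. Then
$u\in L^\infty(0,T;L^2(E))\cap L^2(0,T;H^1_0(E))$. If moreover
$\bar B(u_*,\varepsilon)\subset D$ a.e.\ for some $\varepsilon>0$, then
$\mu$ is bounded.
\end{enumerate}
Whenever $\mu$ is bounded, $(u,\mu)$ is the unique variational solution.
\end{theorem}
\begin{proof}
(i) Let $(w,z)$ be controlled by a bounded measure $\gamma$. By
(\ref{young}), (\ref{psi}), (\ref{norm}) and Lemma \ref{mass},
\[
\int_{E_T}e^{\lambda t}(|w|+|z|)
\le Cc_\lambda^{1/2}\int e^{\lambda t}\,d|\gamma| .
\]
This applies to $u_*$, to $u^g-u_*$ and to $u^g-u^{g'}$, for
$g,g'\in L^1(E_T)$. So for large $\lambda$ the map $\Gamma$ is a
contraction of $L^1(e^{\lambda t}dt\,dx)$. Hence $f_u$ and $\nabla u$ are
integrable. The measure $\gamma=\delta_T\otimes\varphi+\nu+f_u-\nu_*$ is
bounded and $|u-u_*|\le G|\gamma|$, which gives the bound in
$L^\infty(0,T;L^1(E))$. Under the additional assumption, It\^o's formula
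for $|u-u_*|^2(\BX)$ and (\ref{margin}) give
$\varepsilon G|\mu|\le RG|\gamma|$. Lemma \ref{mass} then shows that $\mu$
is bounded.

(ii) Let $g\in L^2(E_T)$, $w=u^g-u_*$ and
$\gamma=\delta_T\otimes(\varphi-\varphi_*)+g-f_*$. Then
\[
|w|\le v:=G|\gamma|\in L^\infty(0,T;L^2(E))\cap L^2(0,T;H^1_0(E)).
\]
Here $\EE\sup_tN_t^2<\infty$ and $N_{T-}=|\varphi-\varphi_*|(X_T)$ on
$\{T<\zeta\}$. So It\^o's formula for $|w|^2(\BX)$ along a chain, together
with (\ref{margin}), gives
\[
G(|\sigma\nabla w|^2)+2\varepsilon G|\mu^g|
\le2G\big(\delta_T\otimes|\varphi-\varphi_*|^2+v|g-f_*|\big),
\]
where $\varepsilon=0$ if no margin is assumed. By Lemma \ref{mass},
$\nabla w\in L^2(E_T)$, and $\mu^g$ is bounded if $\varepsilon>0$. An $H^1$
function dominated by an $H^1_0$ function belongs to $H^1_0$. So $u^g$ has
the stated regularity, and $\Gamma g\in L^2(E_T)$.

Now let $w=u^g-u^{g'}$. Then $|w|\le G|g-g'|$ and
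$G(|\sigma\nabla w|^2)\le2G(|w||g-g'|)$. In the norm of
$L^2(e^{2\lambda t}dt\,dx)$ this yields
\[
\|w\|\le\lambda^{-1}\|g-g'\|,\qquad
\|\sigma\nabla w\|^2\le2\lambda^{-1}\|g-g'\|^2 ,
\]
the second inequality by Lemma \ref{mass}. For large $\lambda$, $\Gamma$ is
therefore a contraction of this space. Hence $f_u\in L^2(E_T)$, and the
previous paragraph applies with $g=f_u$.

The last assertion holds because bounded smooth measures belong to $\RR$.
\end{proof}

Some questions remain open. By Example \ref{ex1}, condition (S2) cannot be
removed from Theorem \ref{main}, but it is not necessary for each
individual obstacle, as $D\equiv\{0\}$ shows. We do not know a necessary
and sufficient condition for solvability for general measurable obstacles
when $m\ge2$. We also do not know whether the upper bound on $D$ in Theorem
\ref{var}(i) is needed for $\mu$ to be bounded. Finally, our proofs use the
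fact that all the equations have the same principal part.

\end{document}
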